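\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{q}{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\M{{\mathbb{M}}}
\def\P{{\mathcal{P}}}
\def\cS{{\mathcal{S}}}
\def\cV{{\mathcal{V}}}
\def\e{\varepsilon}

\begin{document}

\title[Coordinatization without modularity]{Von Neumann's coordinatization theorem without modularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend von Neumann's coordinatization theorem to a class of lattices that is defined by two first-order axioms and contains all complemented modular lattices as well as the projection lattices of all von Neumann algebras.
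This carries out a research program proposed by Mori.
The result follows from a coordinatization theorem for exchange rings: those with no quotient $\M_k(D)$, where $k\leq 3$ and $D$ is a division ring, form a category equivalent to a category of synthetically defined geometries.
\end{abstract}

\maketitle

\section{Introduction}
Continuous geometry grew out of the projection lattices of type II$_1$ factors, and its central theorem recovers a ring from a lattice.
That theorem depends on the modular law, which holds in the projection lattice $\P(M)$ of a von Neumann algebra $M$ only when $M$ is finite.
We address the following problem: which lattice axioms, valid in every $\P(M)$, force a lattice to come from a ring?

Here is the classical result. Frames are defined in Definition \ref{geometry}; in the modular case they are J\'onsson's large partial $4$-frames.

\begin{theorem}[von Neumann {\cite[Part II]{N}}, J\'onsson \cite{J}]\label{vN}
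A complemented modular lattice with a frame is isomorphic to the lattice of principal right ideals of a regular ring. The ring is unique up to isomorphism.
\end{theorem}

Mori found that the uniqueness statement has a counterpart for infinite algebras. Let $LS(M)$ be the algebra of locally measurable operators, and let $l(x)$ be the left support of $x$.

\begin{theorem}[{\cite[Theorem A]{M}}]\label{mori}
If $M$ has no direct summand of type I$_1$ or I$_2$, then every lattice isomorphism $\P(M)\to\P(N)$ has the form $l(x)\mapsto l(\Psi(x))$ for a unique ring isomorphism $\Psi\colon LS(M)\to LS(N)$.
\end{theorem}

The conjectures of \cite{M} on the form of $\Psi$ were settled in \cite{AK, M2}.
In \cite[Section 5]{M}, Mori also proposed a research program: to extend von Neumann's whole theory, including the \emph{existence} of the ring, to a class of lattices containing the projection lattices of all von Neumann algebras of order at least $3$ or $4$.

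Several results point in this direction. A frame in a modular lattice gives a ring even without complements \cite{A, DP}. Non-modular lattices with enough atoms can be coordinatized by dual pairs of vector spaces \cite{MM}. There are also synthetic descriptions of projective spaces over certain rings \cite{V}. None of these applies to a factor of type II$_\infty$ or III. Every bounded lattice can be coordinatized by a semigroup \cite{Ja}, but this yields no addition.

Our replacement for modularity is the exchange property of Crawley and J\'onsson \cite{CJ}. We first isolate the properties of direct sums that we use.

\begin{definition}\label{geometry}
An \emph{exchange geometry} is a poset $L$ with least element $0$ and greatest element $1$, together with a partially defined operation $\oplus$. The operation is commutative and associative (if one side of either law is defined, so is the other), has $0$ as a neutral element, and satisfies the following axioms whenever $a\oplus b$ is defined.
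\begin{itemize}
\item[(G1)] $a\oplus b$ is the least upper bound of $a$ and $b$.
\item[(G2)] $t\mapsto a\oplus t$ is an order isomorphism from $[0,b]$ onto $[a,a\oplus b]$.
\item[(G3)] If $z\leq a\oplus b$, then $z\oplus a'\oplus b'=a\oplus b$ for some $a'\leq a$ and $b'\leq b$.
\end{itemize}
Elements are \emph{independent} if their sum is defined. For two elements we then write $a\perp b$.
Independent elements $a,b$ are \emph{perspective} if $a\oplus c=b\oplus c=a\oplus b$ for some $c$.
A \emph{frame} is a decomposition $1=a_1\oplus\dots\oplus a_m$, $m\geq 4$, in which $a_2,a_3,a_4$ are perspective to $a_1$ and each further $a_i$ is perspective to an element of $[0,a_1]$.
A \emph{homomorphism} is a map preserving $1$ and all defined sums.
\end{definition}

Rings and ring homomorphisms are unital, and modules are right modules.
For a module $V$, let $\cS(V)$ be the poset of its direct summands. Two summands are independent if their sum is direct and is again a summand.
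Thus for a ring $A$ we have $\cS(A)=\{eA\mid e=e^2\in A\}$.

\begin{thma}
\begin{enumerate}
\item If $A$ is an exchange ring, then $\cS(A)$ is an exchange geometry. It has a frame if and only if $A$ has no quotient $\M_k(D)$ with $k\leq 3$ and $D$ a division ring.
\item Every exchange geometry with a frame is isomorphic to $\cS(A)$ for some exchange ring $A$.
\item Let $A$ be an exchange ring such that $\cS(A)$ has a frame, and let $B$ be any ring. Every homomorphism $\Phi\colon\cS(A)\to\cS(B)$ has the form $\Phi(eA)=\Psi(e)B$ for a unique ring homomorphism $\Psi\colon A\to B$.
\end{enumerate}
\end{thma}

So $\cS$ is an equivalence of categories from the exchange rings without these small quotients to the exchange geometries with a frame.
Exchange rings include regular rings, semiperfect rings, and unital C$^*$-algebras of real rank zero \cite[Theorem 7.2]{AGOP}.

In a lattice, independence can be defined from the order alone.

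\begin{definition}\label{lattice}
In a lattice with $0$ and $1$, write $a\perp b$ if $t\mapsto a\vee t$ is an order isomorphism from $[0,b]$ onto $[a,a\vee b]$, and in that case put $a\oplus b=a\vee b$.
The lattice is an \emph{exchange lattice} if $\perp$ is symmetric and (G3) holds.
\end{definition}

The idea of weakening modularity to a symmetry condition goes back to Wilcox \cite{W}; see also \cite{MM}. Our second theorem carries out Mori's program.

\begin{thmb}
Every exchange lattice with a frame is isomorphic to $\cS(A)$ for an exchange ring $A$, in such a way that $\perp$ corresponds to independence of summands. Every lattice isomorphism between two such lattices is induced by a unique isomorphism of their rings. Moreover:
\begin{enumerate}
\item Every complemented modular lattice is an exchange lattice. If it has a frame, its ring is regular.
\item For every von Neumann algebra $M$, the lattice $\P(M)$ is an exchange lattice. If $M$ has no direct summand of type I$_1$, I$_2$ or I$_3$, then $\P(M)$ has a frame and its ring is $LS(M)$.
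\end{enumerate}
\end{thmb}

Theorem B contains Theorem \ref{vN}, and also Theorem \ref{mori} apart from type I$_3$. It assumes no orthocomplementation, completeness, atoms or dimension function. The number four cannot be lowered to three, because non-Desarguesian projective planes are exchange lattices.

Section \ref{preliminaries} develops a calculus of graphs in an exchange geometry. Theorem A is proved in Section \ref{main}. The ring of coordinates is built along von Neumann's lines, using a version of Hall's ternary operation \cite{H}.
The main difficulty is to assign coordinates to an arbitrary element. The classical triangular form is unavailable, since a linear map need not have a complemented range. We replace it by a pivoting argument based on (G3).
Theorem B is proved in Section \ref{extra}, and Section \ref{question} lists some open questions.

\section{Preliminaries}\label{preliminaries}

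\subsection{Exchange rings}\label{rings}
A module $Z$ has the \emph{finite exchange property} if, whenever $Z$ is a summand of a module $B_1\oplus\dots\oplus B_m$, it has a complement $B_1'\oplus\dots\oplus B_m'$ with $B_i'\subset B_i$.
A ring $R$ is an \emph{exchange ring} if $R_R$ has this property. We use the following facts.
\begin{itemize}
\item $R$ is an exchange ring if and only if for each $\alpha\in R$ there is an idempotent $e\in R\alpha$ with $R=Re+R(1-\alpha)$ \cite[Proposition 1.1, Theorem 2.1]{Ni}.
\item Finitely generated projective modules over an exchange ring have the finite exchange property. Their endomorphism rings are exchange rings, as are quotients of exchange rings. An exchange ring with no nontrivial idempotents is local \cite{Wa, Ni}.
\item For an exchange ring $R$, the monoid $\cV(R)$ of isomorphism classes of finitely generated projective modules has the refinement property. For an ideal $I$, the map $\cV(R)\to\cV(R/I)$, $x\mapsto\bar x$, is onto, and $\bar x\leq\bar y$ implies $x\leq y+t$ for some $t$ with $\bar t=0$ \cite[Section 1]{AGOP}.
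\end{itemize}

\subsection{Complements}
Let $L$ be an exchange geometry. Whenever we write a sum, we assert that it is defined.
A \emph{complement of $a$ in $c$} is an element $b$ with $a\oplus b=c$. By (G3), one exists whenever $a\leq c$.
Associativity therefore gives a substitution rule: if $x\oplus k=y\oplus k$, then $x$ may be replaced by $y$ in any sum that has another term $\geq k$.
Axioms (G1) and (G2) give cancellation and Dedekind's law:
\begin{itemize}
\item[(C)] If $s,t\leq b$, $k\perp b$ and $s\leq t\oplus k$, then $s\leq t$. In particular, comparable complements of $k$ in the same element are equal.
\item[(D)] If $a\leq c\leq a\oplus b$, then $b\wedge c$ exists and $c=a\oplus(b\wedge c)$.
\end{itemize}
For (D), write $c=a\oplus t$ with $t\leq b$. By (C), $t$ lies above every common lower bound of $b$ and $c$.

If $x\oplus k=y\oplus k$, the equation $t\oplus k=t'\oplus k$ defines an isomorphism of geometries $t\mapsto t'$ from $[0,x]$ onto $[0,y]$. We call it the \emph{perspectivity along $k$}.

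For a sum $b_1\oplus\dots\oplus b_m$ and a set $J$ of indices, put $b_J=\bigoplus_{j\in J}b_j$ and $\check b_J=\bigoplus_{j\notin J}b_j$. We abbreviate $\check b_{\{j\}}$ to $\check b_j$.
An element $d=\bigoplus d_j$ with $d_j\leq b_j$ is called \emph{diagonal}.

\begin{lemma}\label{normal}
Every $z\leq c=b_1\oplus\dots\oplus b_m$ has a diagonal complement in $c$. For each such complement $d$, there are decompositions $b_j=u_j\oplus d_j$ and $z=\bigoplus z_j$ with
\[
z_j\oplus\check d_j=u_j\oplus\check d_j .
\]
In particular, $z_j\perp\check b_j$.
\end{lemma}
\begin{proof}
We use induction on $m$. By (G3) we have $c=y\oplus b'$, where $y=z\oplus d_1$, $d_1\leq b_1$ and $b'\leq\check b_1$.
By (D), $b'$ is a complement of $y\wedge\check b_1$ in $\check b_1$. By induction there is another complement $d_2\oplus\dots\oplus d_m$. Substituting it for $b'$ gives $c=z\oplus d$.

Now put $z_j=z\wedge(b_j\oplus\check d_j)$ and $u_j=(z_j\oplus\check d_j)\wedge b_j$.
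By (D), $z_j\oplus d=b_j\oplus\check d_j$ and $z_j\oplus\check d_j=u_j\oplus\check d_j$. So $u_j\oplus d_j=b_j$ by (C).
Substituting $z_j$ for $u_j$ in $c=d\oplus\bigoplus u_j$ shows that $\bigoplus z_j$ is a complement of $d$. It lies below $z$, so it equals $z$.
\end{proof}

\subsection{Graphs}\label{graphs}
For $a\perp b$, put
\[
H(a,b)=\{x\in L\mid x\oplus b=a\oplus b\}.
\]
In $\cS(V)$, these are the graphs $\{\xi-\lambda\xi\mid\xi\in a\}$ of the linear maps $\lambda\colon a\to b$.
Accordingly, we write $0$ for the member $a$ of $H(a,b)$.
If $b\leq c\perp a$, then $H(a,b)$ consists of those members of $H(a,c)$ that lie below $a\oplus b$.
From (C) and (D) we obtain a uniqueness principle:
\begin{itemize}
\item[(U)] If $a\perp b$ and $a\leq k\oplus b$, then exactly one member of $H(a,b)$ lies below $k$, namely $k\wedge(a\oplus b)$.
\end{itemize}

Given $c=k\oplus b$ and $f\in H(a,c)$, let $f/k$ be the member of $H(a,b)$ below $f\oplus k$. The target $b$ will be clear from the context.
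By (C) and (U),
\begin{equation}\label{quot}
(f/k)\oplus k=f\oplus k,\qquad (f/k)/k'=f/(k\oplus k').
\end{equation}
Also, $f\in H(a,k)$ if and only if $f/k=0$.

\begin{lemma}\label{components}
Let $c=b_1\oplus\dots\oplus b_r$ and $a\perp c$.
Then $f\mapsto(f/\check b_l)_l$ is a bijection $H(a,c)\to\prod_lH(a,b_l)$, and $(h_l)_l\mapsto\bigoplus h_l$ is a bijection $\prod_lH(b_l,a)\to H(c,a)$.
\end{lemma}
\begin{proof}
For the first claim, we may assume $r=2$ by \eqref{quot}.
Given $x\in H(a,b_1)$ and $y\in H(a,b_2)$, (D) provides $f=(x\oplus b_2)\wedge(y\oplus b_1)$ with $f\oplus b_2=x\oplus b_2$.
Then $f\in H(a,c)$, and $f\oplus b_1=y\oplus b_1$ by (C).
Any member of $H(a,c)$ that is sent to $(x,y)$ lies below $f$, and so equals $f$.
The second map is defined by substitution, and (U) shows that its inverse is $h\mapsto(h\wedge(b_l\oplus a))_l$.
\end{proof}

We call the $f/\check b_l$ the \emph{components} of $f$, and the $h_l$ the \emph{restrictions} of $h$. For $r=2$ we write $f=\langle x,y\rangle$.

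Let $a,b,c$ be independent. For $x\in H(a,b)$, $g\in H(b,c)$ and $y\in H(a,c)$, define two members of $H(a,c)$ by
\[
[y;g,x]=\langle x,y\rangle/g,\qquad gx=[0;g,x]=x/g .
\]
In $\cS(V)$ these are the graphs of $y+gx$ and $gx$.
Clearly $[y;g,0]=[y;0,x]=y$. By (U), the operations do not change when $c$ is enlarged.

\begin{lemma}\label{calculus}
Let $a,b,c,d$ be independent, and let $x\in H(a,b)$, $y\in H(a,c)$, $z\in H(a,d)$.
Let $f\in H(a,b\oplus c\oplus d)$ have components $x,y,z$.
\begin{enumerate}
\item If $g\in H(b,c)$, then $f/g\in H(a,c\oplus d)$ has components $[y;g,x]$ and $z$.
\item If $g\in H(b,c)$ and $g'\in H(d,c)$, then $[[y;g,x];g',z]=[[y;g',z];g,x]$.
\item If $g\in H(b,d)$ and $g'\in H(d,c)$, then $[y;g',[z;g,x]]=[[y;g'g,x];g',z]$.
\item If $g\in H(b,c)$ and $t\in H(d,a)$, then $[y;g,x]t=[yt;g,xt]$.
\item If $g\in H(b,c)$ and $c=k\oplus c'$, then $[y;g,x]/k=[y/k;g/k,x]$.
\item If $s\in H(b,c)$, $r\in H(c,b)$ and $s\leq r$, then $r(sx)=x$, and $(x'r)s=x'$ for all $x'\in H(b,a)$.
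\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{quot}, $(f/g)/d=(f/d)/g=[y;g,x]$ and $(f/g)/c=f/(b\oplus c)=z$.

(2) By (1), both sides equal $f/(g\oplus g')$.

(3) We have $g\oplus g'=g'g\oplus g'$. By (1), the two sides are $(f/g)/g'$ and $(f/g'g)/g'$.

(4) Put $f'=\langle x,y\rangle$. If $b\oplus c=k\oplus c'$, then $(f't)/k$ and $(f'/k)t$ are members of $H(d,c')$ below $t\oplus f'\oplus k$, so they agree by (U). Apply this with $k=c,\,b,\,g$.

(5) We have $\langle x,y\rangle/k=\langle x,y/k\rangle$. So both sides equal $\langle x,y\rangle/(g\oplus k)$.

(6) Both $r(sx)$ and $x$ lie below $x\oplus r$. Both $(x'r)s$ and $x'$ lie below $r\oplus x'$. Apply (U).
\end{proof}

Setting $y$ or $z$ equal to $0$ in (3), and using (2), we obtain
\begin{equation}\label{assoc}
\begin{gathered}
{[y;g',gx]}=[y;g'g,x],\qquad g'(gx)=(g'g)x,\\
g'[z;g,x]=[g'z;g'g,x].
\end{gathered}
\end{equation}

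\section{Coordinatization of exchange geometries}\label{main}
This section contains the proof of Theorem A. We start with the passage from rings to geometries, which is part (1).

\begin{proof}[Proof of Theorem A(1)]
Axioms (G1) and (G2) hold for the summands of any module, by the modular law. Axiom (G3) is the exchange property of the summands of $A_A$.

Independent summands are perspective exactly when they are isomorphic. Put $u=[A]\in\cV(A)$. By refinement, a frame exists if and only if $4x\leq u\leq rx$ for some $x\in\cV(A)$ and some integer $r$.
Such an $x$ is nonzero in every nonzero quotient, which excludes quotients $\M_k(D)$ with $k\leq3$.

For the converse we use a standard consequence of refinement (cf.\ \cite[Lemma 1.9]{We}):
\begin{equation}\label{refine}
4y\leq s+t\ \Longrightarrow\ y=y_0+y_1\text{ with }4y_0\leq s,\ y_1\leq t .
\end{equation}
To see this, write $y=s_l+t_l$ for $l=1,\dots,4$, with $\sum s_l\leq s$ and $\sum t_l\leq t$. Take a common refinement of these four decompositions, and let $y_0$ be the piece belonging to every $s_l$.

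Put $X=\{x\mid 4x\leq u\}$. Let $x,y\in X$ and write $u=s+4x$. Applying \eqref{refine} with $t=4x$ gives $x+y_0\in X$, and a multiple of $x+y_0$ dominates $x+y$.
It is thus enough to show that the trace ideals of the members of $X$ generate $A$.

Suppose that they all lie in a maximal ideal $I$.
If the simple exchange ring $A/I$ has a primitive idempotent, the corresponding corner is simple and local. Then $A/I\cong\M_k(D)$, and $k\geq4$ by hypothesis.
Otherwise $A/I$ has four nonzero orthogonal idempotents. By simplicity and refinement, their classes have a common nonzero lower bound.
In both cases $4\bar y\leq\bar u$ for some $\bar y\neq0$. So $4y\leq u+t$ with $\bar t=0$. Now \eqref{refine} gives $y_0\in X$ with $\bar y_0=\bar y\neq 0$, a contradiction.
\end{proof}

We turn to part (2). Fix an exchange geometry $L$ with a frame $a_1,\dots,a_m$.
Call the indices $1,2,3,4$ \emph{large} and the others \emph{small}. The letters $p,q$ will denote large indices.
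For $i\neq j$, we write $x\colon i\to j$ to mean $x\in H(a_i,a_j)$.

For each $i\neq1$, choose a decomposition $a_1=b_i\oplus b_i'$, with $b_i'=0$ if $i$ is large, and an element $c_i$ with $a_i\oplus c_i=b_i\oplus c_i=a_i\oplus b_i$.
Define $\e_{ji}\colon i\to j$ by
\[
\e_{1i}=c_i,\qquad \e_{i1}=c_i\oplus b_i',\qquad \e_{ji}=\e_{j1}\e_{1i}\quad(i,j\neq1).
\]

\begin{lemma}\label{units}
If $i,j,p$ are distinct and $p$ is large, then $\e_{pi}\leq\e_{ip}$ and $\e_{jp}\e_{pi}=\e_{ji}$.
\end{lemma}
\begin{proof}
The inequality is clear if $p=1$ or $i=1$. Otherwise $\e_{pi}\leq\e_{1i}\oplus\e_{p1}\leq\e_{i1}\oplus\e_{1p}$, and the meet of the last element with $a_i\oplus a_p$ is $\e_{ip}$.

The equation is the definition if $p=1$. If $i=1$ or $j=1$, it follows from Lemma \ref{calculus}(6). In the remaining case, \eqref{assoc} gives $\e_{jp}\e_{pi}=(\e_{jp}\e_{p1})\e_{1i}=\e_{j1}\e_{1i}$.
\end{proof}

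\begin{proposition}\label{ring}
There are a ring $R$, idempotents $e_i\in R$, and bijections $x\mapsto\hat x$ from $H(a_i,a_j)$ onto $e_jRe_i$, such that $e_p=1$, $\hat\e_{pi}=\hat\e_{ip}=e_i$, and
\begin{equation}\label{ternary}
[y;g,x]^\wedge=\hat y+\hat g\hat x
\end{equation}
whenever $i,j,k$ are distinct and $x\colon i\to k$, $g\colon k\to j$, $y\colon i\to j$.
\end{proposition}
\begin{proof}
For $x\colon i\to j$ and large $p\notin\{i,j\}$, call the maps $x\mapsto\e_{pj}x$ and $x\mapsto x\e_{ip}$ \emph{moves}. By Lemmas \ref{units} and \ref{calculus}(6),
\[
\e_{jp}(\e_{pj}x)=x=(x\e_{ip})\e_{pi}.
\]
So moves are injective, and a move among large indices is inverted by the opposite move.

The twelve ordered pairs of distinct large indices, joined by moves, form the vertices and edges of a cuboctahedron.
Its triangular faces fix one index and vary the other. Its square faces have the form $\{p,p'\}\times\{q,q'\}$.
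By \eqref{assoc} and Lemma \ref{units}, the composite of the moves around each face is the identity.
The surface is simply connected. Hence the twelve sets $H(a_p,a_q)$ have bijections $x\mapsto\hat x$ onto a single set $R$ that are invariant under moves.

For $x\colon p\to j$ with $j$ small, put $\hat x=(\e_{qj}x)^\wedge$, where $q\neq p$. Then, for $x\colon i\to j$ with $i$ small, put $\hat x=(x\e_{ip})^\wedge$, where $p\neq j$.
Again by \eqref{assoc} and Lemma \ref{units}, these definitions are independent of $q$ and $p$, and $\hat x$ is invariant under all moves.
The map $x\mapsto\hat x$ is injective on each $H(a_i,a_j)$. All zero graphs have the same image $0$, and all $\e_{pq}$ have the same image $1$.

Let $x,g,y$ be as in the statement and let $p\notin\{i,j,k\}$ be large. Lemma \ref{calculus} and \eqref{assoc} give
\begin{gather*}
[y;g,x]\e_{ip}=[y\e_{ip};g,x\e_{ip}],\qquad
\e_{pj}[y;g,x]=[\e_{pj}y;\e_{pj}g,x],\\
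[y;g,x]=[y;g\e_{kp},\e_{pk}x].
\end{gather*}
So any one of $i,j,k$ can be replaced by $p$ without changing $\hat x,\hat g,\hat y$ or $[y;g,x]^\wedge$.
Such replacements lead from every triple to $(1,2,3)$. Hence $[y;g,x]^\wedge=\tau(\hat y,\hat g,\hat x)$ for a single function $\tau\colon R^3\to R$.

Define $\alpha\beta=\tau(0,\alpha,\beta)$ and $\gamma+\beta=\tau(\gamma,1,\beta)$.
By \eqref{assoc}, multiplication is associative and $\tau(\gamma,\alpha,\beta)=\gamma+\alpha\beta$. The element $1$ is a unit, and $0$ is neutral for addition.
Lemma \ref{calculus}(2) says that $(\gamma+\alpha)+\beta=(\gamma+\beta)+\alpha$, so addition is commutative and associative.
The distributive laws follow from Lemma \ref{calculus}(4) and the last identity in \eqref{assoc}.

To find a negative for $y\colon1\to3$, note that $\e=\e_{32}=\e_{23}$ is a complement of both $a_2$ and $a_3$ in $a_2\oplus a_3$.
By (U), some $f\in H(a_1,\e)$ lies below $y\oplus a_2$. Then $f=\langle x,y\rangle$ for some $x\colon1\to2$, and $f/\e=0$. So $\hat y+\hat x=0$, and $R$ is a ring.

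Finally, put $e_i=(\e_{qi}\e_{ip})^\wedge$, with $p,q,i$ distinct. Invariance under moves gives $\hat\e_{qi}=\hat\e_{ip}=e_i$. Hence $e_i^2=e_i$, and $\hat x=e_j\hat xe_i$ for $x\colon i\to j$.
Every $\alpha\in e_jRe_i$ is attained: represent $\alpha$ by a graph between two large indices outside $\{i,j\}$, and compose with an $\e$ on each side.
\end{proof}

Put $V_i=e_iR$, $V_J=\bigoplus_{i\in J}V_i$ and $V=\bigoplus_iV_i$.
For $x\colon i\to j$, we regard $\hat x$ as a map $V_i\to V_j$. Our goal is an isomorphism $L\to\cS(V)$.

Call $z\in L$ a \emph{point of type $i$} if $z\perp\check a_i$. Points need not be atoms, and they may have several types.
By Lemma \ref{normal}, every $z\leq a_J$ is a direct sum of points with types in $J$.

We first treat sets $J$ with $\#J\leq2$. For such a set there are two large indices $p,q\notin J$.
Taking coordinates of components gives a bijection $f\mapsto\hat f$ from $H(a_p,a_J)$ onto $V_J$. For $z\leq a_J$, put
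\[
\theta(z)=\{\hat f\mid f\in H(a_p,z)\}.
\]

\begin{proposition}\label{two}
The set $\theta(z)$ does not depend on $p$ or $J$, and $\theta\colon[0,a_J]\to\cS(V_J)$ is an isomorphism of geometries.
For $x\colon i\to j$ we have $\theta(x)=\{\xi-\hat x\xi\mid\xi\in V_i\}$.
Moreover, $R$ is an exchange ring.
\end{proposition}
\begin{proof}
\noindent\underline{Step 1} The map $\theta$ preserves sums.

By Lemma \ref{calculus}(5), formula \eqref{ternary} also holds in the form
\begin{equation}\label{vector}
[y;g,t]^\wedge=\hat y+\hat g\hat t\qquad(y\in H(a_p,a_J),\ g\in H(a_q,a_J),\ t\colon p\to q).
\end{equation}
The map $g\mapsto g\e_{qp}$ is a bijection $H(a_q,z)\to H(a_p,z)$ that preserves coordinates. So $\theta(z)$ is independent of $p$, and hence of $J$. It is a submodule by \eqref{vector}.

Let $z\perp z'$, $y\in H(a_p,z)$ and $g\in H(a_q,z')$. By Lemma \ref{calculus}(5), the components of $[y;g,\e_{qp}]$ with respect to $z\oplus z'$ are $y$ and $g\e_{qp}$.
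Thus $\langle y,y'\rangle^\wedge=\hat y+\hat y'$ for all $y'\in H(a_p,z')$. Lemma \ref{components} now gives $\theta(z\oplus z')=\theta(z)\oplus\theta(z')$. In particular, each $\theta(z)$ is a summand of $V_J$.

For $x\colon i\to j$, the graph $\langle y,y'\rangle\in H(a_p,a_i\oplus a_j)$ belongs to $H(a_p,x)$ if and only if $\hat y'+\hat x\hat y=0$. This is the formula for $\theta(x)$.

\smallskip\noindent\underline{Step 2} If $\theta(z)\subset\theta(z')$, then $z\leq z'$.

We may assume that $z$ is a point of type $i\in J$. We claim that
\begin{equation}\label{retract}
\text{there are } s\in H(z,a_p)\text{ and } r\in H(a_p,z)\text{ with } s\leq r.
\end{equation}
The perspectivity along $a_{J\setminus\{i\}}$ reduces this to the case $z\leq a_i$.
In that case let $s=\e_{pi}\wedge(z\oplus a_p)$. We have $s\perp z$, because $\e_{pi}\leq\e_{ip}$ and $\e_{ip}\perp a_i$. So $s\oplus z=w\oplus z$ for some $w\leq a_p$.
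Take $r=s\oplus w'$, where $w\oplus w'=a_p$. This proves \eqref{retract}.

Now $\hat r\in\theta(z')$ gives $r\leq a_p\oplus z'$. Hence $z\leq s\oplus a_p\leq a_p\oplus z'$, and $z\leq z'$ by (C).

\smallskip\noindent\underline{Step 3} Let $z,z'\leq a_J$ be independent. Then every complement of $\theta(z')$ in $\theta(z\oplus z')$ equals $\theta(x)$ for some $x\in H(z,z')$.

Such a complement is the graph of a linear map $\lambda\colon\theta(z)\to\theta(z')$.
By Lemma \ref{components} we may assume that $z$ is a point with type in $J$.
Take $s,r$ as in \eqref{retract}, choose $g\in H(a_p,z')$ with $\hat g=\lambda(\hat r)$, and put $x=gs$.

Let $y\in H(a_q,z)$ and $y'\in H(a_q,z')$, and put $t=sy$. Then $rt=y$ by Lemma \ref{calculus}(6). By \eqref{assoc} and \eqref{vector},
\[
(\langle y,y'\rangle/x)^\wedge=[y';g,t]^\wedge=\hat y'+\lambda(\hat r)\hat t=\hat y'+\lambda(\hat y).
\]
Hence $\theta(x)=\{\xi-\lambda\xi\mid \xi\in\theta(z)\}$.

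It follows that $\theta$ reflects independence. Indeed, if $\theta(z)\perp\theta(z')$, then $\theta(z)$ lies in a complement of $\theta(z')$ in $V_J$. That complement is $\theta(x)$ for some $x\perp z'$, and $z\leq x$ by Step 2.

\smallskip\noindent\underline{Step 4} The ring $R$ is an exchange ring.

Let $\alpha\in R$. The submodule $Z=(\alpha,1-\alpha)R$ of $V_1\oplus V_2$ is a complement of $\theta(\e_{21})=(1,-1)R$. So it is in the image of $\theta$.
By (G3), $Z$ has a complement $D_1\oplus D_2$ with $D_i\subset V_i$.
Thus $\xi\mapsto(\alpha\xi,(1-\alpha)\xi)$ is an isomorphism $R\to R/D_1\oplus R/D_2$.
Its inverse has the form $(\eta_1,\eta_2)\mapsto\sigma_1\eta_1+\sigma_2\eta_2$ with $\sigma_i\in R$. Then $e=\sigma_1\alpha$ is an idempotent and $1-e=\sigma_2(1-\alpha)$.
(This is Nicholson's argument \cite{Ni}.)

\smallskip\noindent\underline{Step 5} The map $\theta$ is onto.

Let $eR$ be a summand of $V_i$, with $e^2=e$. We work with a pair $\{i,p\}$.
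The submodule $eR\oplus(1-e)R$ of $V_i\oplus V_p$ is a complement of $\theta(\e_{pi})$, so it equals some $\theta(z)$.
By (G3), $z\oplus u\oplus w=a_i\oplus a_p$ with $u\leq a_i$ and $w\leq a_p$.
Then $\theta(z\oplus w)=eR\oplus V_p$. By Step 2 and (D), $z\oplus w=u_0\oplus a_p$ with $u_0\leq a_i$, and $\theta(u_0)=eR$.

Hence all diagonal summands of $V_J$ are in the image. By Step 4, every summand of $V_J$ has a diagonal complement. It is therefore in the image by Step 3.
\end{proof}

Next we assign submodules to points. Let $\#J\leq2$.
If $z\perp\check a_J$, its \emph{shadow} $z_J\leq a_J$ is defined by $z_J\oplus\check a_J=z\oplus\check a_J$.
Adding to $z$ a complement of $z_J$ in $a_J$, we see that $z$ lies below some $G\in H(a_J,\check a_J)$.
Lemma \ref{components} breaks $G$ into graphs $G_{li}\colon i\to l$, where $i\in J$ and $l\notin J$. Define
\[
\gamma_G\colon V_J\to V,\quad \gamma_G(\xi)=\xi-\sum_{i\in J,\,l\notin J}\hat G_{li}\xi_i,
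\qquad P_G(z)=\gamma_G(\theta(z_J)).
\]
The shadow map $[0,G]\to[0,a_J]$ is a perspectivity. So $P_G$ preserves sums on $[0,G]$.

Dually, let $h\in H(\check a_j,a_j)$ have restrictions $h_l\colon l\to j$. We associate with it the map
\[
\varphi_h\colon V\to V_j,\qquad\varphi_h(\xi)=\xi_j+\sum_{l\neq j}\hat h_l\xi_l .
\]

\begin{lemma}\label{different}
Let $i\neq j$, $z\leq g\in H(a_i,\check a_i)$, $h\in H(\check a_j,a_j)$ and $w,w'\leq a_j$. Put $Z=P_g(z)$.
\begin{enumerate}
\item We have $z\leq h\oplus w$ if and only if $\varphi_h(Z)\subset\theta(w)$.
\item If $z\oplus h\oplus w=h\oplus w'$, then $\varphi_h$ is injective on $Z$ and $\theta(w')=\varphi_h(Z)\oplus\theta(w)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $J=\{i,j\}$ and $k=\bigoplus_{l\notin J}h_l$, so that $k\oplus a_j=\check a_i$.
Let $g_l$ be the components of $g$, and put $x=g/k\colon i\to j$.
Repeated use of Lemma \ref{calculus}(1) gives $\hat x=\hat g_j+\sum_{l\notin J}\hat h_l\hat g_l$.

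Let $u\leq a_i$ be the shadow of $z$, and define $y\leq a_J$ by $y\oplus k=z\oplus k$.
By (C), $y\leq x$ and $y\oplus a_j=u\oplus a_j$. Hence
\begin{equation}\label{shadow}
\theta(y)=\{\xi-\hat x\xi\mid\xi\in\theta(u)\}.
\end{equation}
The map $\gamma_g(\xi)\mapsto\xi-\hat x\xi$ is an isomorphism $Z\to\theta(y)$. It preserves the value of $\varphi_h$, which is $(\hat h_i-\hat x)\xi$ on both sides.

Since $h=h_i\oplus k$, the relation $z\leq h\oplus w$ is equivalent to $y\leq h_i\oplus w$. Likewise, the hypothesis of (2) gives $y\oplus h_i\oplus w=h_i\oplus w'$.
On $V_J$, the map $\varphi_h$ is the projection onto $V_j$ along $\theta(h_i)$. So both claims follow from Proposition \ref{two}.
\end{proof}

\begin{lemma}\label{charts}
Let $\#J=2$ and $i\in J$. If $z\leq g\in H(a_i,\check a_i)$ and $z\leq G\in H(a_J,\check a_J)$, then $P_g(z)=P_G(z)$.
\end{lemma}
\begin{proof}
Let $l\notin J$. The element $G$ lies below the member of $H(\check a_l,a_l)$ whose restrictions are $G_{li'}$ for $i'\in J$ and $0$ otherwise.
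Lemma \ref{different}(1), applied for each such $l$, shows that $P_g(z)\subset\gamma_G(V_J)$.

Write $J=\{i,j\}$. Formula \eqref{shadow} with $h=\check a_j$ shows that the coordinate projection of $P_g(z)$ to $V_J$ is $\theta(z_J)$. So $P_g(z)=\gamma_G(\theta(z_J))$.
\end{proof}

Any two types of a point belong to a common pair $J$. So for a point $z$, the submodule $P(z)=P_g(z)$ depends neither on the type nor on $g$.

The next lemma is the pivoting argument.

\begin{lemma}\label{same}
Both conclusions of Lemma \ref{different} hold for $Z=P(z)$ and every point $z$, including points of type $j$.
\end{lemma}
\begin{proof}
Let $z$ have type $j$. If $z=z_1\oplus z_2$, then $P(z)=P(z_1)\oplus P(z_2)$, and the conclusions for $z_1$ and $z_2$ imply those for $z$.
This is clear for (1). For (2), write $z_1\oplus h\oplus w=h\oplus w_1$ and apply (2) twice.

Choose a large $p\neq j$ and put $J=\{j,p\}$. Apply Lemma \ref{normal} to the decomposition
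\[
1=a_j\oplus h_p\oplus\bigoplus_{l\notin J}a_l .
\]
It splits $z$ into points of types other than $j$ and one element independent of $h_p\oplus\check a_J$.
The former are covered by Lemma \ref{different}. So we may assume that $z\perp h_p\oplus\check a_J$.

Choose $G\in H(a_J,\check a_J)$ above $z\oplus h_p$. The shadow of $z\oplus h_p$ has the form $u\oplus h_p$ with $u\leq a_j$.
The $p$-th coordinate identifies $\theta(h_p)$ with $R$, and $\theta(u)\subset e_jR$ is a summand of $R$.
This gives a split embedding $\iota\colon\theta(u)\to\theta(h_p)$.
The graph of $\iota$ is a complement of $\theta(h_p)$ in $\theta(u\oplus h_p)$. It is independent of $V_j$, because its $p$-th coordinate map is split injective.
By Proposition \ref{two}, it equals $\theta(y)$ for some $y$ with $y\oplus h_p=u\oplus h_p$ and $y\perp a_j$.

Let $z'\leq G$ have shadow $y$. Then $z'$ is a point of type $p$, and
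\[
z\oplus h_p=z'\oplus h_p .
\]
Applying $P_G$ and Lemma \ref{charts}, we get $P(z)\oplus P(h_p)=P(z')\oplus P(h_p)$.
Since $\varphi_h$ vanishes on $P(h_p)$, there is an isomorphism $P(z)\to P(z')$ that preserves $\varphi_h$.

As $h_p\leq h$, we have $z\leq h\oplus w$ if and only if $z'\leq h\oplus w$. Also $z\oplus h\oplus w=z'\oplus h\oplus w$ if the left side is defined.
Hence the conclusions for $z$ follow from Lemma \ref{different} for $z'$.
\end{proof}

Suppose that $K\oplus d_j=1$ with $d_j\leq a_j$. Put $w=K\wedge a_j$ and write $K=h\oplus w$. Then $w\oplus d_j=a_j$ and $h\in H(\check a_j,a_j)$.
Put $Q(K)=\varphi_h^{-1}(\theta(w))$, so that $V=Q(K)\oplus\theta(d_j)$. For a point $y$, Lemma \ref{same} gives
\begin{equation}\label{incidence}
y\leq K\iff P(y)\subset Q(K),\qquad
y\oplus K=1\ \Longrightarrow\ V=P(y)\oplus Q(K).
\end{equation}

We can now define the coordinatization:
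\[
\Theta(z)=\sum\{P(y)\mid y\leq z,\ y\text{ a point}\}\qquad(z\in L).
\]
For a diagonal element $d$, write $\theta(d)=\bigoplus\theta(d_j)$.

\begin{lemma}\label{embedding}
If $d$ is a diagonal complement of $z$, then $V=\Theta(z)\oplus\theta(d)$. The map $\Theta\colon L\to\cS(V)$ is an order embedding.
\end{lemma}
\begin{proof}
Take $z_j,u_j$ as in Lemma \ref{normal}. For $l\neq j$ we have $z_j\leq\check a_l\oplus d_l$, so the $l$-th coordinates of $P(z_j)$ lie in $\theta(d_l)$.
Thus $P(z_j)$ is the graph of a map $\theta(u_j)\to\theta(d)$. It follows that $V=\theta(d)\oplus\bigoplus_jP(z_j)$.

Put $K_j=z\oplus\check d_j$. By \eqref{incidence},
\[
\bigoplus_jP(z_j)\subset\Theta(z)\subset\bigcap_jQ(K_j).
\]
The module $Q(K_j)$ contains $\theta(\check d_j)$ and meets $\theta(d_j)$ trivially. So the right side meets $\theta(d)$ trivially, and the three modules are equal.

Clearly $\Theta$ is monotone. Suppose that $\Theta(z')\subset\Theta(z)$. By \eqref{incidence}, every point below $z'$ lies below every $K_j$. Hence $z'\leq z\oplus\check d_j$ for all $j$, and repeated use of (C) gives $z'\leq z$.
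\end{proof}

\begin{lemma}\label{sums}
If $z\perp z'$, then $\Theta(z\oplus z')=\Theta(z)\oplus\Theta(z')$. Moreover, $\Theta=\theta$ on $[0,a_J]$ when $\#J\leq2$.
\end{lemma}
\begin{proof}
First suppose that $y$ is a point, $d$ is diagonal, $w\leq a_j$, and
\[
z\oplus y\oplus d=1=z\oplus w\oplus d .
\]
Put $K=z\oplus d$. We have $V=\Theta(z)\oplus\theta(d)\oplus\theta(w)=Q(K)\oplus\theta(w)$, and $Q(K)$ contains $\Theta(z)$ and $\theta(d)$. So $Q(K)=\Theta(z)\oplus\theta(d)$.
By \eqref{incidence}, $\Theta(z)\oplus P(y)$ is a complement of $\theta(d)$. It lies in $\Theta(z\oplus y)$, which is also a complement of $\theta(d)$. Therefore
\begin{equation}\label{step}
\Theta(z\oplus y)=\Theta(z)\oplus P(y).
\end{equation}
Taking $z=0$, and taking $w$ to be the shadow of $y$, shows that $\Theta(y)=P(y)$ for every point $y$.

Now let $z\perp z'$. Choose a diagonal complement $d$ of $z\oplus z'$ and a diagonal complement $w$ of $z\oplus d$.
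Consider the perspectivity $[0,z']\to[0,w]$ along $z\oplus d$.
Split $z'$ according to the decomposition $w=\bigoplus w_j$, and split each part into points.
This gives $z'=y_1\oplus\dots\oplus y_r$, where each point $y_\nu$ corresponds to an element $w^\nu$ lying below some $a_j$.
In the sum $1=z\oplus d\oplus\bigoplus w^\nu$, replace the $w^\nu$ by the $y_\nu$ one at a time. Then \eqref{step} applies at each stage, and
\[
\Theta(z\oplus z')=\Theta(z)\oplus P(y_1)\oplus\dots\oplus P(y_r).
\]
In particular, $\Theta(z\oplus z')=\Theta(z)+\Theta(z')$ for all independent pairs. Applying this to the sum $z'=\bigoplus y_\nu$ gives $\Theta(z')=\sum P(y_\nu)$, so the sum $\Theta(z)+\Theta(z')$ is direct.

For the last claim, split an element of $[0,a_J]$ into points with types in $J$, and use Lemma \ref{charts} with $G=a_J$.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
We claim that every complement of $\Theta(z)$ in $V$ is the image of a complement of $z$.
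Take $d,z_j,u_j$ as in Lemma \ref{normal}. A complement of $\Theta(z)$ is the graph of a linear map $\theta(d)\to\Theta(z)$, that is, of a matrix of maps $\theta(d_i)\to\Theta(z_j)$.
Since $\Theta$ preserves sums, it preserves components and restrictions. By Lemma \ref{components}, it suffices to realize each entry by a member of $H(d_i,z_j)$.

Put $J=\{i,j\}$, where $i=j$ is allowed. Then
\[
d_i\oplus z_j\oplus\check d_J=d_i\oplus u_j\oplus\check d_J .
\]
The map $\Theta$ carries the resulting perspectivity $[0,d_i\oplus z_j]\to[0,d_i\oplus u_j]$ to the corresponding perspectivity of modules.
By Proposition \ref{two}, $\Theta$ is an isomorphism from $[0,d_i\oplus u_j]$ onto $\cS(\Theta(d_i\oplus u_j))$. So the same holds for $d_i\oplus z_j$, and the claim follows.

Since $R$ is an exchange ring, every summand of $V$ has a diagonal complement. That complement is in the image of $\Theta$ by Proposition \ref{two}. By the claim, $\Theta$ is onto.
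The claim and Lemma \ref{embedding} also show that $\Theta$ reflects independence, as in Step 3 of Proposition \ref{two}.

Thus $L\cong\cS(V)\cong\cS(A)$, where $A=\operatorname{End}_R(V)$. This is an exchange ring by Subsection \ref{rings}.
\end{proof}

It remains to describe homomorphisms.

\begin{proof}[Proof of Theorem A(3)]
Write a frame of $\cS(A)$ as $a_i=f_iA$, where the $f_i$ are orthogonal idempotents with sum $1$.
Identify $H(a_i,a_j)$ with $f_jAf_i$ through $x\mapsto(f_i-x)A$. Then $[y;g,x]=y+gx$.
Put $\e_{11}=f_1$. The inequalities of Lemma \ref{units} say that $\e_{i1}\e_{1i}=f_i$ for all $i$, and $\e_{1p}\e_{p1}=f_1$ for large $p$.
The ring of Proposition \ref{ring} is therefore $R=f_1Af_1$, with $\hat x=\e_{1j}x\e_{i1}$. The same formula identifies $A$ with the ring of matrices whose $(j,i)$ entry lies in $e_jRe_i$.

Subsection \ref{graphs} and Proposition \ref{ring} do not use (G3). So they apply to $\cS(B)$ with the frame $\Phi(a_i)$ and the elements $\Phi(\e_{ji})$, and describe $B$ in the same way over a ring $R'$.
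The operation $[y;g,x]$ is characterized by equations between sums, so $\Phi$ preserves it.
Hence $\Phi$ induces a ring homomorphism $R\to R'$ that takes each $e_i$ to its counterpart.
Applying it entrywise gives $\Psi\colon A\to B$. The homomorphism $\Phi'(eA)=\Psi(e)B$ agrees with $\Phi$ on every $H(a_i,a_j)$. By Lemma \ref{components}, the two also agree on every $H(a_i,\check a_i)$.

Let $a_i=u\oplus u'$ and let $p\neq i$ be large. Put $s=\e_{pi}\wedge(u'\oplus a_p)$. Then $s\perp a_i$ and $x=u\oplus s\in H(a_i,a_p)$. Consequently $\Phi(u)=\Phi(x)\cap\Phi(a_i)$.
If $z\leq g\in H(a_i,\check a_i)$ has shadow $u$, then $\Phi(z)=\Phi(g)\cap(\Phi(u)\oplus\Phi(\check a_i))$.
The same formulas hold for $\Phi'$. So $\Phi$ and $\Phi'$ agree on points, and therefore everywhere.

For uniqueness, note that $\Psi(e)$ must be the idempotent associated with the decomposition $B=\Phi(eA)\oplus\Phi((1-e)A)$.
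The ring $A$ is generated by its idempotents. Indeed, for $i\neq j$ each $x\in f_jAf_i$ is the difference of the idempotents $f_i+x$ and $f_i$, and $f_iAf_i=(f_iAf_p)(f_pAf_i)$ for large $p\neq i$.
\end{proof}

\section{Exchange lattices and locally measurable operators}\label{extra}
We now deduce Theorem B. In a lattice, $\perp$ and $\oplus$ have the meaning given in Definition \ref{lattice}.

\begin{lemma}\label{associative}
If $\perp$ is symmetric in a lattice with $0$ and $1$, then $\oplus$ is associative. Hence every exchange lattice is an exchange geometry.
\end{lemma}
\begin{proof}
If $a\perp b$ and $t\leq b$, restricting the isomorphism shows that $a\perp t$. This gives (G2), and (G1) is trivial.

Suppose that $a\perp b$ and $(a\vee b)\perp c$. By symmetry, $c\perp(a\vee b)$, and so $c\perp b$.
The map $t\mapsto b\vee c\vee t$ is the composite of the isomorphisms
\[
[0,a]\to[b,a\vee b]\to[b\vee c,\,a\vee b\vee c].
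\]
The first comes from $b\perp a$, and the second is a restriction of the one given by $c\perp(a\vee b)$. Hence $(b\vee c)\perp a$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The ring exists by Lemma \ref{associative} and Theorem A(2).
A lattice isomorphism preserves $\perp$ in both directions. Applying Theorem A(3) to it and to its inverse gives a unique ring isomorphism.

(1) In a modular lattice, $a\perp b$ is equivalent to $a\wedge b=0$, so $\perp$ is symmetric.
Suppose that the lattice is complemented and that $z\leq a\oplus b$. Let $a'$ be a complement of $z\wedge a$ in $a$, and let $b'$ be a complement of $(z\vee a)\wedge b$ in $b$. Then $z\oplus a'\oplus b'=a\oplus b$.

Given a frame and $x\colon1\to2$, write $x=(x\wedge a_1)\oplus x'$. Then $x'\perp a_1$.
So $V_1\oplus\hat xR=V_1+\theta(x)=V_1\oplus\theta(x')$ is a summand of $V$.
Thus every principal right ideal of $R$ is a summand. Hence $R$ is regular, and so is $A=\operatorname{End}_R(V)$.

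(2) Put $A=LS(M)$. For $x\in A$, the spectral projection $e=\chi_{(1/2,\infty)}(\lvert x\rvert)$ belongs to $Ax$.
Since $\lVert x(1-e)\rVert\leq1/2$, the element
\[
1-x(1-e)=xe+(1-x)
\]
is invertible. So $A=Ae+A(1-x)$, and $A$ is an exchange ring.

Every idempotent $e\in A$ satisfies $eA=l(e)A$. So $p\mapsto pA$ is an order isomorphism from $\P(M)$ onto $\cS(A)$.
If $pA$ and $qA$ are independent summands, then $p\perp q$ in the sense of Definition \ref{lattice}, by (G1) and (G2).

Conversely, suppose that $p\perp q$ in that sense. Then $p\wedge q=0$, and no proper subprojection $q_0$ of $q$ satisfies $p\vee q_0=p\vee q$.
By \cite[Lemmas 3.5 and 3.6]{M}, these two conditions imply that there is an invertible $S\in A$ with $Sp=p$ and $l(SqS^{-1})=p\vee q-p$.
Then $SpA=pA$ and $SqA=(p\vee q-p)A$. These two summands are independent, and hence so are $pA$ and $qA$.

Thus $\perp$ coincides with independence in $\cS(A)$. By Theorem A(1), $\P(M)$ is an exchange lattice.

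Finally, suppose that $M$ has no summand of type I$_1$, I$_2$ or I$_3$.
On the summand of type I$_n$, $4\leq n<\infty$, take four orthogonal projections of rank $\lfloor n/4\rfloor$. What is left over is a sum of at most three abelian projections.
On the rest of $M$, divide the identity into four equivalent projections.
Adding over the summands gives a frame with $m=7$. By uniqueness, the ring of $\P(M)$ is $LS(M)$.
\end{proof}

The algebra $M$ is itself an exchange ring, and $\cS(M)$ has the same underlying poset as $\cS(LS(M))$. In general, the two geometries differ in their independence relations.
This explains the appearance of $LS(M)$ in Theorem \ref{mori}: it is the ring belonging to the largest independence relation that the order allows.

For a general exchange lattice, regularity of the ring of coordinates is replaced by the annihilator conditions of Rickart and Baer.

\begin{proposition}\label{baer}
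Let $L$ be an exchange lattice with a frame, and let $R$ be the ring of Proposition \ref{ring}.
The left and right annihilators of each element of $R$ are generated by idempotents. If $L$ is complete, then $R$ is a Baer ring.
\end{proposition}
\begin{proof}
Let $y\colon1\to2$ and $x\colon2\to3$. Write $y\vee a_1=a_1\oplus w$ with $w\leq a_2$. Then $\hat y\in\theta(w)$.
If $\hat x\hat y=0$, then $a_1\leq y\oplus x$. So $w\leq y\oplus x$, and $w\leq x$ by (C). Hence $\hat x\theta(w)=0$.

Therefore $\hat y$ has the same left annihilator as the summand $\theta(w)$, and the right annihilator of $\hat x$ is $\theta(x\wedge a_2)$.
If $L$ is complete, the same argument shows that the right annihilator of a family $(\hat x_\nu)$ is $\theta(a_2\wedge\bigwedge x_\nu)$.
\end{proof}

\section{Questions}\label{question}
We have not treated geometries with only three large indices. In the modular case, J\'onsson \cite{J} showed that the Arguesian law makes up for the missing index. An analogue would bring algebras of type I$_3$ within the scope of Theorem B.

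\begin{q}
Is there a form of Desargues's law, involving only defined sums, under which Theorem A(2) holds for frames with three large indices?
\end{q}

Proposition \ref{baer} concerns the full corner $R$ of the ring $A$. For complemented modular lattices and for projection lattices, its conclusion also holds for $A$ itself. We do not know whether this is always so.

Finally, axiom (G3) holds in every exchange ring, so it cannot be weakened without enlarging the class of rings in Theorem A. For lattices, a larger class might still be coordinatizable.

\begin{q}
Let $L$ be a lattice with a frame in which $\perp$ is symmetric and every element $a$ has a complement $b$ with $a\perp b$. Is $L$ isomorphic to $\cS(A)$ for some ring $A$?
\end{q}

\begin{thebibliography}{AGOP}
\bibitem[AGOP]{AGOP} P. Ara, K. R. Goodearl, K. C. O'Meara and E. Pardo, Separative cancellation for projective modules over exchange rings, \emph{Israel J. Math.} \textbf{105} (1998), 105--137.
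\bibitem[A]{A} B. Artmann, On coordinates in modular lattices with a homogeneous basis, \emph{Illinois J. Math.} \textbf{12} (1968), 626--648.
\bibitem[AK]{AK} Sh. Ayupov and K. Kudaybergenov, Ring isomorphisms of Murray--von Neumann algebras, arXiv:2010.01627.
\bibitem[CJ]{CJ} P. Crawley and B. J\'onsson, Refinements for infinite direct decompositions of algebraic systems, \emph{Pacific J. Math.} \textbf{14} (1964), 797--855.
\bibitem[DP]{DP} A. Day and D. Pickering, The coordinatization of Arguesian lattices, \emph{Trans. Amer. Math. Soc.} \textbf{278} (1983), 507--522.
\bibitem[H]{H} M. Hall, Projective planes, \emph{Trans. Amer. Math. Soc.} \textbf{54} (1943), 229--277.
\bibitem[Ja]{Ja} M. F. Janowitz, A semigroup approach to lattices, \emph{Canad. J. Math.} \textbf{18} (1966), 1212--1223.
\bibitem[J]{J} B. J\'onsson, Representations of complemented modular lattices, \emph{Trans. Amer. Math. Soc.} \textbf{97} (1960), 64--94.
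\bibitem[MM]{MM} F. Maeda and S. Maeda, \emph{Theory of symmetric lattices}, Springer, 1970.
\bibitem[M1]{M} M. Mori, Lattice isomorphisms between projection lattices of von Neumann algebras, arXiv:2006.08959.
\bibitem[M2]{M2} M. Mori, Ring isomorphisms of type II$_\infty$ locally measurable operator algebras, arXiv:2206.00875.
\bibitem[N]{N} J. von Neumann, \emph{Continuous geometry}, Princeton University Press, 1960.
\bibitem[Ni]{Ni} W. K. Nicholson, Lifting idempotents and exchange rings, \emph{Trans. Amer. Math. Soc.} \textbf{229} (1977), 269--278.
\bibitem[V]{V} F. D. Veldkamp, Geometry over rings, in \emph{Handbook of incidence geometry}, North-Holland, 1995.
\bibitem[Wa]{Wa} R. B. Warfield, Jr., Exchange rings and decompositions of modules, \emph{Math. Ann.} \textbf{199} (1972), 31--36.
\bibitem[We]{We} F. Wehrung, Injective positively ordered monoids I, \emph{J. Pure Appl. Algebra} \textbf{83} (1992), 43--82.
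\bibitem[Wi]{W} L. R. Wilcox, Modularity in the theory of lattices, \emph{Ann. of Math.} \textbf{40} (1939), 490--505.
\end{thebibliography}

\end{document}
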